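# Mansfield's imprimitivity theorem for arbitrary coactions and arbitrary closed subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a coaction of a locally compact group $G$ on a C\*-algebra $A$ and a closed subgroup $H$, we define a crossed product $A\rtimes_\delta G/H$ by a universal property, and determine the completion of $C_c(H,A\rtimes_\delta G)$ to which it is Morita equivalent. The coaction need not be maximal or normal, and $H$ need not be normal or amenable. We characterize the pairs $(G,H)$ for which this completion is always the one inherited from Katayama duality. For connected Lie groups this happens exactly when $H$ is amenable modulo a normal subgroup of $G$. The Morita equivalence is also proved for strongly regular locally compact quantum groups.

## 1. Introduction

Let $G$ be a locally compact group and $H$ a closed subgroup, and put $X=G/H$ and $o=eH$. Let $\delta$ be a full coaction of $G$ on $A$. Write $B=A\rtimes_\delta G$, let $\beta$ be the dual action, put $\mathcal K=\mathcal K(L^2(G))$, and let
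$$\Phi:B\rtimes_\beta G\to\mathcal K\otimes A$$
be the canonical surjection of Katayama duality. The coaction is *maximal* if $\Phi$ is injective, and *normal* if $\ker\Phi$ is the kernel of the regular representation. Many coactions are neither; see [KLQ].

### Previous results

Mansfield [M] proved the Morita equivalence $A\rtimes_{\delta|}G/H\sim B\rtimes H$ for amenable normal $H$. Kaliszewski and Quigg removed amenability for normal coactions, using $B\rtimes_rH$ [KQ1], and for maximal coactions, using $B\rtimes H$ [KQ2]. For non-normal $H$, dual coactions were treated in [EKR] and discrete groups in [EQ]. The strongest results are the following.

* An Huef and Raeburn [HR] proved $B\rtimes_rH\sim A\rtimes_{\delta,r}X$, where $A\rtimes_{\delta,r}X$ is the closed span of $j_A(A)j_G(C_0(X))$ in $\mathcal M(B)$.
* Kaliszewski, Muhly, Quigg and Williams [KMQW, Theorem 3.1] proved $B\rtimes H\sim C^*(\mathcal B\times G/H)$ when $A=C^*(\mathcal B)$ for a Fell bundle $\mathcal B$ over $G$.
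* Vaes [V] proved versions for quantum groups and arbitrary closed quantum subgroups: a reduced one for normal coactions and a full one for maximal coactions.
* Buss and Echterhoff [BE1] showed that every crossed-product completion of $C_c(H,B)$ is Morita equivalent to a generalized fixed-point algebra. For normal $H$ they identified the largest and smallest of these with the crossed products of the maximalization and normalization of $A$. For general $H$ they proposed the largest as the definition of the full crossed product by $G/H$.

These results do not determine $A\rtimes_{\delta|}G/H$ for a general coaction, even when $H$ is normal. In addition, [HKRW] asks whether $A\rtimes_{\delta,r}X$ has a universal property when $H$ is not normal, and gives an example suggesting that in general it does not.

### New results

For $v$ in the Fourier algebra $A(G)$ and $a\in A$, let $v\cdot a\in A$ be the slice of $\delta(a)$ by $v$.

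**Definition.** A *system of imprimitivity* for $(A,\delta)$ over $X$ is a pair of nondegenerate representations $\pi$ of $A$ and $\mu$ of $C_0(X)$, on the same Hilbert space, such that
$$\mu(f)\,\pi(v\cdot a)\,\mu(g)=0\tag{1}$$
whenever $a\in A$, $v\in A(G)\cap C_c(G)$, $f,g\in C_c(X)$ and $\operatorname{supp}f\cap(\operatorname{supp}v)(\operatorname{supp}g)=\emptyset$. We write $A\rtimes_\delta X$ for the universal C\*-algebra of such systems. It is constructed in §4.

Let $I_r$ be the kernel of $B\rtimes H\to B\rtimes_rH$. Let $\Phi_H$ be the composite $B\rtimes H\to\mathcal M(B\rtimes G)\to\mathcal M(\mathcal K\otimes A)$. Put
$$I_\delta=\bigcap\{\ker\sigma:\ \sigma\text{ is a representation of }B\rtimes H\text{ and }\operatorname{Ind}_H^G\sigma\text{ vanishes on }\ker\Phi\}.$$

**Theorem A.** *Let $\delta$ be any coaction and $H$ any closed subgroup.*

(a) *$A\rtimes_\delta X$ is Morita equivalent to $(B\rtimes H)/I_\delta$. A representation $\sigma$ vanishes on $I_\delta$ if and only if $\operatorname{Ind}_H^G\sigma$ vanishes on $\ker\Phi$.*

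(b) *$I_\delta\subseteq\ker\Phi_H\subseteq I_r$, and the quotient of $A\rtimes_\delta X$ corresponding to $B\rtimes_rH$ is $A\rtimes_{\delta,r}X$. If $\delta$ is maximal, then $I_\delta=0$. If $\delta$ is normal, then $\ker\Phi_H=I_r$.*

(c) *If $H$ is normal, $A\rtimes_\delta X$ is the ordinary crossed product $A\rtimes_{\delta|}G/H$. If $A=C^*(\mathcal B)$ as in [KMQW], then $A\rtimes_\delta X\cong C^*(\mathcal B\times G/H)$.*

(d) *$A\rtimes_\delta X$ is isomorphic to the generalized fixed-point algebra of [BE1] for the norm of $(B\rtimes H)/I_\delta$.*

The coaction on $C^*(\mathcal B)$ is maximal [BE2], so the main theorem of [KMQW] is a special case. For maximal $\delta$, part (d) gives the full crossed product of [BE1] a universal property.

The range of $\Phi_H$ is a concrete algebra, spanned by products of $(\lambda\otimes\iota)\delta(A)$, multiplication operators, and right convolution operators by $C_c(H)$. The next theorem says exactly when Theorem A always produces this algebra. Let $\lambda_X$ be the quasi-regular representation, and consider the condition:

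**(L)** For every neighbourhood $O$ of $o$, every compact $C\subseteq H$ and every $\varepsilon>0$, there is a unit vector $\phi\in L^2(X)$ vanishing outside $O$ with $\|\lambda_X(h)\phi-\phi\|<\varepsilon$ for all $h\in C$.

**Theorem B.** *The following are equivalent.*

(i) *Condition* (L) *holds.*

(ii) *$I_\delta=\ker\Phi_H$ for every coaction $\delta$ of $G$.*

(iii) *$D\rtimes H\to\mathcal M(D\rtimes G)$ is injective for every $G$-C\*-algebra $D$.*

(iv) *This map is injective for $D=C_0(X)$.*

*These conditions hold if $H$ is normal, open or amenable, or if $G$ has small invariant neighbourhoods. If $G$ is a connected Lie group, they hold if and only if $H/N$ is amenable, where $N=\bigcap_{s\in G}sHs^{-1}$.*

The next corollary is immediate from Theorems A and B.

**Corollary C.** (a) *If $H$ is normal, then $A\rtimes_{\delta|}G/H\sim\Phi_H(B\rtimes H)$ for every coaction $\delta$.*

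(b) *Let $\delta$ be normal. Then $A\rtimes_{\delta,r}X$ is universal for systems of imprimitivity if and only if every $\sigma$ for which $\operatorname{Ind}_H^G\sigma$ factors through $B\rtimes_rG$ itself factors through $B\rtimes_rH$. This holds whenever* (L) *does.*

Theorem D in §7 extends Theorem A(a) to quantum groups, again for arbitrary coactions. I do not know whether (L) is necessary for the universal property in Corollary C(b) to hold for all normal coactions.

**Sources of ideas.** Condition (1) is modelled on Arveson's spectral subspace conditions and on the discrete definition in [EQ]. The commutation relation in Lemma 1 is the braided commutation of Roy and Timmermann [RT]. Combining Green's theorem with duality goes back to [EKR, KQ2, V]. The argument for (i)⇒(iii) adapts a known approach to Fell's weak Frobenius property for group representations; compare [Wi].

## 2. Conventions and quoted facts

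Representations are nondegenerate, $[\,\cdot\,]$ denotes closed linear span, and $\iota$ is an identity map. On $L=L^2(G)$ we have the multiplication representation $M$ and the regular representations $\lambda$ and $\rho$, with $\rho_s\xi(t)=\Delta_G(s)^{1/2}\xi(ts)$. For $g\in C_0(X)$ put $\ell_sg(x)=g(s^{-1}x)$.

**Coactions** ([EKQR, Appendix A], [EKQ]). We write the group leg first. Thus $\delta:A\to\mathcal M(C^*(G)\otimes A)$, and we require $[\delta(A)(C^*(G)\otimes1)]=C^*(G)\otimes A$. Then $A$ is an $A(G)$-module with $[A(G)\cdot A]=A$.

Let $u_s\in\mathcal M(C^*(G))$ be the canonical unitaries, and let $w_G\in\mathcal M(C^*(G)\otimes C_0(G))$ be the function $s\mapsto u_s$. The algebra $B=[j_A(A)j_G(C_0(G))]$ is universal for pairs $(\pi,\mu)$ satisfying
$$(\iota\otimes\pi)\delta(a)=\operatorname{Ad}\big((\iota\otimes\mu)(w_G)\big)(1\otimes\pi(a)).\tag{2}$$
The dual action fixes $j_A(A)$ and satisfies $\beta_s(j_G(f))=j_G(f(\cdot\,s))$. The map $\Phi$ is given on generators by
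$$j_A(a)\mapsto(\lambda\otimes\iota)\delta(a),\qquad j_G(f)\mapsto M_f\otimes1,\qquad s\mapsto\rho_s\otimes1.$$
The coaction is normal if and only if $j_A$ is injective.

For an action $(D,\alpha)$, the dual coaction on $D\rtimes G$ is maximal, and its crossed product with the dual action is $(D\otimes\mathcal K,\alpha\otimes\operatorname{Ad}\rho)$. We also use the standard embedding $D\rtimes_rH\subseteq\mathcal M(D\rtimes_rG)$.

**Induction** ([W]). Fix a quasi-invariant measure $m$ on $X$ with continuous Radon–Nikodym cocycle $r$, so that $\lambda_X(t)\phi(x)=r(t,x)^{1/2}\phi(t^{-1}x)$.

Let $(D,\alpha)$ be a $G$-algebra and $\sigma=(\theta,V)$ a covariant representation of $(D,H)$. Consider the continuous functions $\xi$ on $G$, compactly supported modulo $H$, with $\xi(sh)=V_h^{-1}\xi(s)$. The induced space is their completion for $\|\xi\|^2=\int_X\|\xi(s)\|^2dm(sH)$. On it, $D$, $G$ and $C_0(X)$ act by
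$$(d\xi)(s)=\theta(\alpha_s^{-1}(d))\xi(s),\quad (U_t\xi)(s)=r(t,sH)^{1/2}\xi(t^{-1}s),\quad (g\xi)(s)=g(sH)\xi(s).\tag{3}$$
The first two formulas define $\operatorname{Ind}\sigma$.

*Green's theorem* [W, Theorem 4.22] says that $(D\otimes C_0(X))\rtimes_{\alpha\otimes\ell}G$ is Morita equivalent to $D\rtimes H$, with $\sigma$ corresponding to (3). The kernels of the two regular representations correspond to each other [QS].

## 3. Systems of imprimitivity

Given representations $\pi$ of $A$ and $\mu$ of $C_0(X)$ on $\mathcal H$, define representations on $L\otimes\mathcal H$ by
$$\Pi_\pi=(\lambda\otimes\pi)\delta,\qquad \Sigma_\mu(g)=(M\otimes\mu)(g\circ\mathsf d),$$
where $\mathsf d:G\times X\to X$ is $\mathsf d(t,x)=t^{-1}x$. So $\Sigma_\mu(g)$ is multiplication by $t\mapsto\mu(\ell_tg)$.

**Lemma 1.** *The pair $(\pi,\mu)$ is a system of imprimitivity if and only if $\Pi_\pi$ and $\Sigma_\mu$ commute.*

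*Proof.* Let $P$ be the regular spectral measure of $\Sigma_\mu$. For open $O\subseteq X$, the range of $P(O)$ is $[(M\otimes\mu)(C_0(\mathsf d^{-1}O))(L\otimes\mathcal H)]$. The elementary tensors with compact support in $\mathsf d^{-1}O$ span a dense subspace of $C_0(\mathsf d^{-1}O)$. Hence this range is the closed span of the vectors
$$\xi\otimes\mu(g)\zeta,\qquad \xi\in C_c(G),\ g\in C_c(X),\ \zeta\in\mathcal H,\ (\operatorname{supp}\xi)^{-1}\operatorname{supp}g\subseteq O.$$

For $\xi,\eta\in C_c(G)$, the function $v(s)=\langle\lambda_s\xi,\eta\rangle$ is supported in $(\operatorname{supp}\eta)(\operatorname{supp}\xi)^{-1}$, and
$$\big\langle\Pi_\pi(a)(\xi\otimes\mu(g)\zeta),\ \eta\otimes\mu(\bar f)\zeta'\big\rangle=\big\langle\mu(f)\pi(v\cdot a)\mu(g)\zeta,\zeta'\big\rangle.\tag{4}$$

Assume (1). By (4), $P(O')\Pi_\pi(a)P(O)=0$ for disjoint open sets $O,O'$. The same follows for disjoint compact sets, and then for disjoint Borel sets by inner regularity. So $\Pi_\pi(a)$ commutes with $P$.

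Conversely, assume that the representations commute, and fix $f,g\in C_c(X)$. The set
$$\mathcal I=\{v\in A(G):\mu(f)\pi(v\cdot a)\mu(g)=0\text{ for all }a\in A\}$$
is a closed ideal of $A(G)$. Suppose $\operatorname{supp}f\cap s\operatorname{supp}g=\emptyset$. Take $\xi\neq0$ supported close enough to $e$, and put $\eta=\lambda_s\xi$. Then the compact sets $(\operatorname{supp}\xi)^{-1}\operatorname{supp}g$ and $(\operatorname{supp}\eta)^{-1}\operatorname{supp}f$ are disjoint. By (4), the corresponding $v$ lies in $\mathcal I$, and $v(s)\ne0$. So $s$ is outside the hull of $\mathcal I$.

The algebra $A(G)$ is regular and semisimple with spectrum $G$. Therefore $\mathcal I$ contains every compactly supported element whose support misses the hull. This gives (1). ∎

**Lemma 2.** *Let $\Sigma$ be a representation of $C_0(X)$ on $L\otimes\mathcal H$. Then $\Sigma=\Sigma_\mu$ for some $\mu$ if and only if $\Sigma$ commutes with $M\otimes1$ and $\operatorname{Ad}(\rho_s\otimes1)\circ\Sigma=\Sigma\circ\ell_s$ for all $s$.*

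*Proof.* Clearly $\Sigma_\mu$ has both properties. Conversely, $M\otimes1$ and $\Sigma$ combine to a representation $\nu$ of $C_0(G\times X)$, which we extend to $C_b(G\times X)$. Conjugation by $\rho_s\otimes1$ corresponds to the substitution $(t,y)\mapsto(ts,s^{-1}y)$.

For $g\in C_0(X)$, the function $(t,y)\mapsto g(ty)$ is invariant under this substitution. Its image under $\nu$ commutes with $M\otimes1$ and $\rho\otimes1$, so it has the form $1\otimes\mu(g)$. Checking on elementary tensors gives
$$(M\otimes\mu)(F)=\nu\big((t,y)\mapsto F(t,ty)\big)\qquad(F\in C_0(G\times X)).$$
So $\mu$ is nondegenerate, and the identity extends to $F\in C_b(G\times X)$. Taking $F=g\circ\mathsf d$ gives $\Sigma_\mu(g)=\Sigma(g)$. ∎

## 4. Proof of Theorem A

Put $E=(B\otimes C_0(X))\rtimes_{\beta\otimes\ell}G$. Let $\mathcal J$ be the closed ideal of $E$ generated by the image of $\ker\Phi$ under $B\rtimes G\to\mathcal M(E)$.

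### The universal algebra and part (a)

Let $(\pi,\mu)$ be a system of imprimitivity. By Lemmas 1 and 2, $(\iota\otimes\pi)\Phi$ and $\Sigma_\mu$ together define a representation $R_{\pi,\mu}$ of $E$ vanishing on $\mathcal J$. Since
$$[(M(C_0(G))\otimes1)\Sigma_\mu(C_0(X))]=M(C_0(G))\otimes\mu(C_0(X)),$$
its range is
$$[(\mathcal K\otimes\pi(A))\Sigma_\mu(C_0(X))]=\mathcal K\otimes[\pi(A)\mu(C_0(X))].\tag{5}$$
Compressing by a rank-one projection shows that $[\pi(A)\mu(C_0(X))]$ is a C\*-algebra.

Let $(\pi_u,\mu_u)$ be the direct sum of representatives of all cyclic systems, and define
$$A\rtimes_\delta X=[\pi_u(A)\mu_u(C_0(X))].$$
Then $\pi_u$ and $\mu_u$ are nondegenerate homomorphisms into $\mathcal M(A\rtimes_\delta X)$. Every system is a direct sum of cyclic ones, so it has an integrated form $\pi\times\mu$. Conversely, every representation of $A\rtimes_\delta X$ gives a pair satisfying (1). This is the universal property.

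By (5), $R_u=R_{\pi_u,\mu_u}$ maps $E$ onto $\mathcal K\otimes(A\rtimes_\delta X)$. Checking on generators gives $R_{\pi,\mu}=(\iota\otimes(\pi\times\mu))R_u$.

Now take any representation of $E$ vanishing on $\mathcal J$. Its restriction to $B\rtimes G$ factors through $\mathcal K\otimes A$, so up to unitary equivalence it is $(\iota\otimes\pi)\Phi$ for some $\pi$. Its restriction to $C_0(X)$ is $\Sigma_\mu$ for some $\mu$ by Lemma 2, and $(\pi,\mu)$ is a system by Lemma 1. The representation is therefore $R_{\pi,\mu}$, which factors through $R_u$. Hence $\ker R_u=\mathcal J$, and
$$E/\mathcal J\cong\mathcal K\otimes(A\rtimes_\delta X).\tag{6}$$

Let $I\subseteq B\rtimes H$ correspond to $\mathcal J$ under Green's equivalence. A representation $\sigma$ vanishes on $I$ exactly when the representation (3) vanishes on $\mathcal J$, that is, when $\operatorname{Ind}\sigma$ vanishes on $\ker\Phi$. So $I=I_\delta$, and (6) proves (a).

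### Part (b)

If $\delta$ is maximal, then $\ker\Phi=0$, so $I_\delta=0$.

Let $\pi$ be a faithful representation of $A$ on $\mathcal H$, and write $\tau=(\iota\otimes\pi)\Phi=(\theta,U)$. Its restriction $\tau|_H$ has kernel $\ker\Phi_H$. The map $\xi\mapsto(sH\mapsto U_s\xi(s))$ identifies $\operatorname{Ind}(\tau|_H)$ with $(\theta\otimes1,U\otimes\lambda_X)$, which we view on $L\otimes L^2(X)\otimes\mathcal H$.

Conjugate by the operator of multiplication by $t\mapsto\lambda_X(t)$ on the first two legs. This fixes $M\otimes1$, sends $\rho_s\otimes\lambda_X(s)$ to $\rho_s\otimes1$, and sends $\lambda_s\otimes1$ to $\lambda_s\otimes\lambda_X(s)$. By the coaction identity, the resulting representation is $(\iota\otimes\pi')\Phi$ with $\pi'=(\lambda_X\otimes\pi)\delta$. It vanishes on $\ker\Phi$, so $I_\delta\subseteq\ker\Phi_H$.

Next represent $B$ faithfully, and take $\pi=j_A$ and $\mu=j_G|_{C_0(X)}$. Put $w=(\lambda\otimes j_G)(w_G)$. The map $T\mapsto w^*Tw$ fixes $\rho\otimes1$ and, by (2), sends $\Pi_\pi(a)$ to $1\otimes j_A(a)$. On operators $(M\otimes j_G)(F)$ it replaces $F(t,s)$ by $F(st,s)$. In particular it sends

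* $M_f\otimes1$ to multiplication by $t\mapsto\beta_t(j_G(f))$;
* $\Sigma_\mu(g)$ to multiplication by the scalar function $t\mapsto(\ell_tg)(o)$.

So $\Pi_\pi$ and $\Sigma_\mu$ commute, and $R_{\pi,\mu}$ is equivalent to the regular representation of $E$ induced from $\mathrm{id}_B\otimes\mathrm{ev}_o$. The translates of $\mathrm{id}_B\otimes\mathrm{ev}_o$ separate the points of $B\otimes C_0(X)$. Hence $R_{\pi,\mu}$ is faithful on the reduced crossed product. By (5) its range is $\mathcal K\otimes(A\rtimes_{\delta,r}X)$. The reduced form of Green's theorem now shows that $A\rtimes_{\delta,r}X$ corresponds to $B\rtimes_rH$.

The same computation shows that $(\iota\otimes j_A)\Phi$ is the regular representation of $B\rtimes G$. Thus $(\iota\otimes j_A)\Phi_H$ has kernel $I_r$. So $\ker\Phi_H\subseteq I_r$, with equality if $j_A$ is injective.

### Part (c)

Let $H$ be normal, let $q:C^*(G)\to C^*(X)$ be the quotient map, and recall that $\delta|=(q\otimes\iota)\delta$. Given a pair $(\pi,\mu)$, put $w=(\iota\otimes\mu)(w_X)$. Let $z\in\mathcal M(C^*(X)\otimes\mathcal K)$ be multiplication by $t\mapsto u_{tH}$.

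We have $(\iota\otimes\Sigma_\mu)(w_X)=z_{12}^*w_{13}$, and the slices of $w_X$ by $A(X)$ are dense in $C_0(X)$. So $\Pi_\pi$ and $\Sigma_\mu$ commute if and only if
$$w_{13}\Pi_\pi(a)_{23}w_{13}^*=z_{12}\Pi_\pi(a)_{23}z_{12}^*\qquad(a\in A).$$
Since $z(1\otimes\lambda_s)z^*=u_{sH}\otimes\lambda_s$, the right side is $(q\otimes\lambda\otimes\pi)(\iota\otimes\delta)\delta(a)$. Slicing the second leg and using cocommutativity of $C^*(G)$ gives the equivalent condition
$$w(1\otimes\pi(v\cdot a))w^*=(\iota\otimes\pi)\delta|(v\cdot a)\qquad(v\in A(G),\ a\in A).$$
As $[A(G)\cdot A]=A$, this is the covariance condition (2) for $\delta|$. The two universal algebras therefore agree.

Now let $H$ be arbitrary and $A=C^*(\mathcal B)$. Then $\Pi_\pi$ is the integrated form of $b\mapsto\lambda_s\otimes\pi(b)$, for $b\in\mathcal B_s$. It commutes with $\Sigma_\mu$ exactly when
$$\pi(b)\mu(g)=\mu(\ell_sg)\pi(b)\qquad(b\in\mathcal B_s,\ g\in C_0(X)).\tag{7}$$
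The canonical homomorphisms of $C^*(\mathcal B)$ and $C_0(X)$ into $\mathcal M(C^*(\mathcal B\times X))$ satisfy (7), and their products span a dense subspace of $C^*(\mathcal B\times X)$ [KMQW2, Proposition 2.1].

Conversely, suppose (7) holds. Then $b\otimes g\mapsto\pi(b)\mu(g)$ extends to a contraction $T_s$ on $C_0(X,\mathcal B_s)$. For $s=e$ this is because the two representations commute, and the general case follows from the C\*-identity. By (7),
$$F\mapsto\int_G\Delta_G(s)^{-1/2}\,T_s(F(s,\cdot))\,ds$$
is a \*-representation of $\Gamma_c(\mathcal B\times X)$. It is continuous for the inductive limit topology, so it extends to $C^*(\mathcal B\times X)$ by the disintegration theorem of [MW]. The extension carries the canonical pair to $(\pi,\mu)$. Thus $C^*(\mathcal B\times X)$ has the universal property of $A\rtimes_\delta X$.

### Part (d)

The Hilbert $B\rtimes H$-module $\mathcal F$ of [BE1] is the completion of $j_G(C_c(G))B$ for
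$$\langle\eta,\eta'\rangle(h)=\Delta_H(h)^{-1/2}\eta^*\beta_h(\eta').$$
The fixed-point algebra in (d) is $\mathcal K(\mathcal F/\mathcal FI_\delta)$. Green's module $\mathcal Y$ is the completion of $C_c(G,B)$ for
$$\langle x,y\rangle(h)=\Big(\frac{\Delta_G(h)}{\Delta_H(h)}\Big)^{1/2}\int_G\beta_s^{-1}\big(x(s)^*y(sh)\big)\,ds.$$
Here $B$ acts by pointwise left multiplication, and $(t\cdot x)(s)=\beta_t(x(t^{-1}s))$.

For $\xi\in C_c(G)$ and $\eta\in j_G(C_c(G))B$, send $\xi\otimes\eta$ to
$$x(s)=\Delta_G(s)^{-1/2}j_G(\xi)\beta_s(\eta).$$
This map preserves inner products, because $\int\Delta_G(s)^{-1}f(ts^{-1})\,ds=\int f$ for all $f\in C_c(G)$ and $t\in G$. It has dense range, because the functions $(s,t)\mapsto\Delta_G(s)^{-1/2}\xi(ts^{-1})f(t)$ span an inductive-limit dense subspace of $C_c(G\times G)$. It carries $M_f\otimes1$ and $\rho_t\otimes1$ to the actions of $j_G(f)$ and $t$.

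So $\mathcal Y\cong L\otimes\mathcal F$, and $E/\mathcal J\cong\mathcal K\otimes\mathcal K(\mathcal F/\mathcal FI_\delta)$. This isomorphism and (6) agree on the copy of $C_0(G)\rtimes G=\mathcal K$ in the multiplier algebra. Compressing by a rank-one projection proves (d). ∎

## 5. Proof of Theorem B for general groups

**Lemma 3.** *Assume* (L). *For every $G$-algebra $(D,\alpha)$, every representation $\sigma$ of $D\rtimes H$ is weakly contained in $(\operatorname{Ind}\sigma)|_H$.*

*Proof.* By (L) there is a net of unit vectors $\phi_i\in L^2(X)$ with supports shrinking to $o$ and with $\|\lambda_X(h)\phi_i-\phi_i\|\to0$ uniformly on compact subsets of $H$.

Write $\sigma=(\theta,V)$. Let $F$ be a continuous function in the induced space, compactly supported modulo $H$. The values $F(e)$ are dense in the space of $\sigma$, as one sees from the functions $F(s)=\int_Hf(sh)V_h\zeta\,dh$ with $f\in C_c(G)$. The vectors $\xi_i(s)=\phi_i(sH)F(s)$ have norm at most $\sup_s\|F(s)\|$.

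For $c\in C_c(H,D)$,
$$\big\langle(\operatorname{Ind}\sigma)|_H(c)\,\xi_i,\xi_i\big\rangle=\int_H\int_X(\lambda_X(h)\phi_i)(x)\,\overline{\phi_i(x)}\,k(h,x)\,dm(x)\,dh,$$
where $k\in C_c(H\times X)$ is given by
$$k(h,sH)=\big\langle\theta(\alpha_s^{-1}(c(h)))F(h^{-1}s),F(s)\big\rangle.$$
The inner integral differs from $k(h,o)$ by at most
$$\|k\|_\infty\|\lambda_X(h)\phi_i-\phi_i\|+\sup_{x\in\operatorname{supp}\phi_i}|k(h,x)-k(h,o)|,$$
which tends to $0$ uniformly for $h\in\operatorname{supp}c$. Also $k(h,o)=\langle\theta(c(h))V_hF(e),F(e)\rangle$. So the vector functional of $\sigma$ at $F(e)$ is a weak\* limit of vector functionals of $(\operatorname{Ind}\sigma)|_H$. ∎

**(i)⇒(ii).** If $\operatorname{Ind}\sigma$ vanishes on $\ker\Phi$, then $(\operatorname{Ind}\sigma)|_H$ vanishes on $\ker\Phi_H$. By Lemma 3, so does $\sigma$. Thus $\ker\Phi_H\subseteq I_\delta$. The reverse inclusion is in Theorem A(b).

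**(ii)⇒(iii).** Apply (ii) to the dual coaction on $A=D\rtimes G$. It is maximal, so $I_\delta=0$. Hence
$$(D\otimes\mathcal K)\rtimes H\to\mathcal M((D\otimes\mathcal K)\rtimes G)$$
is injective for the action $\alpha\otimes\operatorname{Ad}\rho$. Untwisting the inner action $\operatorname{Ad}\rho$ identifies this map with the map in (iii) tensored with the identity of $\mathcal K$.

**(iii)⇒(iv)** is trivial.

**(iv)⇒(i).** Take a faithful representation of $C^*(H)$. By Green's theorem, $C_0(X)\rtimes G$ acts faithfully on the induced space. By (iv), so does $C_0(X)\rtimes H$.

Since $H$ fixes $o$, evaluation at $o$ and the trivial representation of $H$ define a character $\chi$ of $C_0(X)\rtimes H$. As a pure state, $\chi$ is a weak\* limit of the states given by unit vectors $\xi_i$ of the induced space [D, 3.4.1].

Choose $c$ with $0\le c\le1$ and $\chi(c)=1$. Then $\|c\xi_i-\xi_i\|\to0$. If $y$ is a multiplier with $\chi(y)=1$, then $\|(y-1)c\xi_i\|\to0$, uniformly when $(y-1)c$ ranges over a norm-compact set. It follows that

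* $\|U_h\xi_i-\xi_i\|\to0$ uniformly on compact subsets of $H$;
* $\|g\xi_i-\xi_i\|\to0$ for every $g\in C_c(X)$ with $g(o)=1$.

Given $O$, take such a $g$ supported in $O$. For large $i$ put $\eta_i=g\xi_i/\|g\xi_i\|$ and $\phi_i(sH)=\|\eta_i(s)\|$. Then $\phi_i$ is a unit vector vanishing outside $O$. The reverse triangle inequality gives $\|\lambda_X(h)\phi_i-\phi_i\|\le\|U_h\eta_i-\eta_i\|$, which tends to $0$ uniformly on compact sets. This is (L).

**The sufficient conditions.** If $H$ is normal, it acts trivially on $L^2(X)$. If $H$ is open, use the unit vector supported at $o$. If $H$ is amenable, (iii) holds because $D\rtimes H=D\rtimes_rH$ embeds in $\mathcal M(D\rtimes_rG)$.

If $G$ has small invariant neighbourhoods, push normalized Haar measure on a small compact invariant neighbourhood forward to $X$. The result is $H$-invariant and absolutely continuous, so the square root of its density is an invariant unit vector with small support. ∎

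**Example.** Without (L), there may be no Morita equivalence at all between $A\rtimes_\delta X$ and $\Phi_H(B\rtimes H)$. Compare [HKRW, Example 6.4].

Take $A=C_r^*(G)$ with its canonical normal coaction. Then $(B,\beta)=(\mathcal K,\operatorname{Ad}\rho)$ and $B\rtimes H\cong\mathcal K\otimes C^*(H)$. A unitary representation $V$ of $H$ kills $I_\delta$ exactly when $\operatorname{Ind}_H^GV$ is weakly contained in $\lambda$.

Let $G=\mathbb R^2\rtimes SL_2(\mathbb R)$, and let $H\cong\mathbb F_2$ be a discrete subgroup of $SL_2(\mathbb R)$. By the Fourier transform, the representation of $G$ on $L^2(\mathbb R^2)$ is induced from a character of a solvable subgroup, so it is weakly contained in $\lambda$. Every representation induced from $SL_2(\mathbb R)$, hence every representation induced from $H$, is a tensor product with this one.

So $I_\delta=0$ and $A\rtimes_\delta X\sim C^*(\mathbb F_2)$, which is not simple. On the other hand, $\Phi_H(B\rtimes H)$ and $A\rtimes_{\delta,r}X$ are Morita equivalent to $C_r^*(\mathbb F_2)$, which is simple by Powers' theorem.

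## 6. Proof of Theorem B for connected Lie groups

Condition (L) is the same for $(G,H)$ and for $(G/N,H/N)$. So it holds when $H/N$ is amenable. For the converse we may assume that $N=\{e\}$ and that (L) holds, and we must show that $H$ is amenable. We use a variant of Furstenberg's argument on invariant measures in projective space.

**Lemma 4.** *Let $\Gamma$ be a subgroup of $H$ acting linearly on a real vector space $\mathcal V$ of finite dimension $n\geq2$. Let $O$ be a connected open neighbourhood of $o$, and let $F:O\to\mathcal V$ be a real-analytic map whose image spans $\mathcal V$. Suppose that for each $h\in\Gamma$ we have $F(hx)\in\mathbb R^\times\,hF(x)$ for all $x$ near $o$. Then the closure $Q$ of the image of $\Gamma$ in $PGL(\mathcal V)$ is amenable.*

*Proof.* A projective frame is an $(n+1)$-tuple of lines, any $n$ of which span $\mathcal V$. The group $PGL(\mathcal V)$ acts simply transitively on frames.

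The determinant of any $n$ of the vectors $F(x_0),\dots,F(x_n)$ is a nonzero analytic function on $O^{n+1}$. So these vectors define a frame almost everywhere. We obtain an almost everywhere defined Borel map $\Theta:O^{n+1}\to PGL(\mathcal V)$. For each $h\in\Gamma$ it satisfies $\Theta(hx)=h\Theta(x)$ almost everywhere near $(o,\dots,o)$.

Take $\phi_i$ as in the proof of Lemma 3, and put $m_i=|\phi_i|^2m$. These probability measures are absolutely continuous, their supports shrink to $o$, and $\|h_*m_i-m_i\|\to0$. Hence the measures $\nu_i=\Theta_*(m_i^{\otimes(n+1)})$ satisfy $\|h_*\nu_i-\nu_i\|\to0$ for each $h\in\Gamma$.

A Borel cross-section for $Q\backslash PGL(\mathcal V)$ gives a $Q$-equivariant Borel map $PGL(\mathcal V)\to Q$. Push the $\nu_i$ forward to $Q$ and take a weak\* cluster point. This is a mean on the bounded continuous functions on $Q$ whose left translates vary norm-continuously. It is invariant under a dense subgroup, hence under $Q$. So $Q$ is amenable. ∎

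Dividing $G$ by its radical and then by the centre gives a surjection $G\to\prod_jS_j$ with solvable kernel, where the $S_j$ are connected centre-free simple Lie groups. It suffices to show that the image of $H$ in each $S_j$ has amenable closure. Indeed, $H$ is then a closed subgroup of the preimage of the product of these closures, which is amenable.

Compact factors need no argument. Fix a noncompact factor $p:G\to S$, and put $\mathfrak k=dp(\mathfrak h)\subseteq\mathfrak s$. Connected semisimple linear Lie groups are closed. So any nontrivial finite-dimensional representation $\mathcal V$ of $S$ embeds $S$ as a closed subgroup of $PGL(\mathcal V)$. Let $c:O\to G$ be an analytic local section on a small connected neighbourhood, with $c(o)=e$.

*Case 1: $0\ne\mathfrak k\ne\mathfrak s$.* Let $d=\dim\mathfrak k$, let $\omega$ span $\Lambda^d\mathfrak k$, and let $\mathcal V$ be the span of $S\omega$ in $\Lambda^d\mathfrak s$. This representation is nontrivial, since $\mathfrak k$ is not an ideal. The group $H$ preserves $\mathbb R\omega$, so $F(x)=p(c(x))\omega$ has the equivariance required in Lemma 4.

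A linear functional vanishing on $F(O)$ vanishes on $p(s)\omega$ for $s$ in the open set $c(O)H$. By analyticity it then does so for all $s\in G$. So $F(O)$ spans $\mathcal V$, and Lemma 4 shows that $\overline{p(H)}$ is amenable.

*Case 2: $\mathfrak k=0$.* Here $p$ is trivial on the identity component $H^0$. Put $F(x)=\log p(c(x))\in\mathfrak s$. This map is a submersion at $o$, so its image spans $\mathfrak s$.

For $h\in H$ and $x$ near $o$, the element $c(hx)^{-1}hc(x)h^{-1}$ lies in $H$. It depends continuously on $x$ and equals $e$ at $o$, so it lies in $H^0$ for $x$ near $o$. Thus $F(hx)=\operatorname{Ad}(p(h))F(x)$ near $o$. By Lemma 4, $\overline{p(H)}$ is amenable.

*Case 3: $\mathfrak k=\mathfrak s$.* We show that this cannot occur. By Levi's theorem, $\mathfrak h$ contains a subalgebra $\mathfrak s'\cong\mathfrak s$. Let $\Gamma$ be the corresponding analytic subgroup, and decompose $\mathfrak g=\mathfrak h\oplus\mathfrak m$ as an $\mathfrak s'$-module. The local inverse $F$ of the map $\mathfrak m\ni y\mapsto\exp(y)H$ is $\Gamma$-equivariant near $o$.

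If $\mathfrak s'$ acted nontrivially on $\mathfrak m$, the image of $\Gamma$ in $PGL(\mathfrak m)$ would be a closed noncompact simple Lie group. Such a group is not amenable, contradicting Lemma 4. Hence $\mathfrak a=[\mathfrak s',\mathfrak g]$ is contained in $\mathfrak h$.

Let $\mathfrak z$ be the centralizer of $\mathfrak s'$ in $\mathfrak g$. Then $\mathfrak g=\mathfrak z\oplus\mathfrak a$ and $[\mathfrak z,\mathfrak a]\subseteq\mathfrak a$. So the subalgebra generated by $\mathfrak a$ is a nonzero ideal of $\mathfrak g$ contained in $\mathfrak h$. This contradicts $N=\{e\}$. ∎

## 7. Quantum groups

### Setting

We follow the conventions of [V, §2]. Let $\mathbb G$ be a strongly regular locally compact quantum group. This class includes groups, their duals, and all compact and discrete quantum groups.

Let $(S,\Delta)$ and $(\hat S,\hat\Delta)$ be the reduced C\*-algebras of $\mathbb G$ and $\hat{\mathbb G}$ on $L=L^2(\mathbb G)$, and put $\mathcal K=\mathcal K(L)$. Let $W\in\mathcal M(S\otimes\hat S)$ be the multiplicative unitary, and let $\upsilon=\hat JJ$ be the product of the modular conjugations. Conjugation by $\upsilon$ exchanges each of $L^\infty(\mathbb G)$ and $L^\infty(\hat{\mathbb G})$ with its commutant. Put
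$$U^0=(1\otimes\upsilon)W(1\otimes\upsilon^*),\qquad Y^0=W_{21}^*,\qquad \mathsf V=U^0_{21}.$$
Then $\Delta(x)=W^*(1\otimes x)W=\mathsf V(x\otimes1)\mathsf V^*$ for $x\in L^\infty(\mathbb G)$.

A *$\mathbb G$-algebra* is a C\*-algebra $D$ with a coaction $\gamma:D\to\mathcal M(S\otimes D)$ that is continuous, meaning $[\gamma(D)(S\otimes1)]=S\otimes D$. Injectivity is not assumed. The full crossed product $\mathbb G\ltimes D$ is universal for covariant pairs $(\Sigma,U)$. Here $U$ is a unitary corepresentation, so $(\Delta\otimes\iota)U=U_{13}U_{23}$, and
$$(\iota\otimes\Sigma)\gamma(d)=U^*(1\otimes\Sigma(d))U.$$
The same definitions apply to $\hat{\mathbb G}$, and we denote corepresentations of $(\hat S,\hat\Delta)$ by $Y$.

For a coaction $\epsilon$ of $(\hat S,\hat\Delta^{\rm op})$ on $C$, covariance of $(\tau,Y^*)$ reads
$$(\iota\otimes\tau)\epsilon(c)=Y(1\otimes\tau(c))Y^*.\tag{8}$$
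The dual coaction on $\mathbb G\ltimes D$ is of this kind. It is trivial on $D$ and satisfies $(\iota\otimes\epsilon)(U)=W_{12}U_{13}$. So the representations of the full double crossed product of $D$ are the *triples* $(\Sigma,U,Y)$ in which $(\Sigma,U)$ is covariant, $Y$ commutes with $1\otimes\Sigma(D)$, and
$$Y_{23}U_{13}=W_{12}U_{13}Y_{23}.\tag{9}$$
Triples $(\Pi,Y,U)$ for a $\hat{\mathbb G}$-algebra are defined symmetrically, with the same relation (9).

We quote two results.

**(Q1)** By strong regularity, the full double crossed product of $\mathbb C$ is $\mathcal K$ [HHKT, Proposition 2.2]. Thus every pair satisfying (9) is a multiple of the irreducible pair $(U^0,Y^0)$.

**(Q2)** Let $\mathbb H$ be a closed quantum subgroup in the sense of [V]. Let $Z\in\mathcal M(C_0(\mathbb H)\otimes\hat S)$ be obtained from its multiplicative unitary by the inclusion $L^\infty(\hat{\mathbb H})\subseteq L^\infty(\hat{\mathbb G})$. Give $C^*(\mathbb H)$ the coaction $(\iota\otimes\epsilon)(V)=Z_{12}V_{13}$, where $V$ is the universal corepresentation. There is a $\mathbb G$-algebra $D_0=C_0(\mathbb G/\mathbb H)$ and a Morita equivalence $\mathbb G\ltimes D_0\sim C^*(\mathbb H)$ that is equivariant for the coactions of $(\hat S,\hat\Delta^{\rm op})$ [V, Theorems 6.1 and 6.2].

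For a representation $\mu$ of a $\mathbb G$-algebra $(D,\gamma)$, put $\Sigma_\mu=(\operatorname{Ad}\upsilon\otimes\mu)\gamma$. Then $(\Sigma_\mu,U^0,Y^0)$ is a triple. The following lemma is Fischer's maximalization [F]. We include a proof.

**Lemma 5.** *There is a $\mathbb G$-algebra $(D,\gamma)$ with an equivariant surjection $q:D\to D_0$ that induces $\mathbb G\ltimes D\cong\mathbb G\ltimes D_0$, such that every triple $(\Sigma,U^0,Y^0)$ for $D$ on a space $L\otimes\mathcal H$ has $\Sigma=\Sigma_\mu$ for some $\mu$.*

*Proof.* Let $\gamma_0$ be the coaction on $D_0$. By (Q1), the multiplier algebra of the double crossed product of $D_0$ contains a nondegenerate copy of $\mathcal K$. So the double crossed product has the form $\mathcal K\otimes D$, with universal triple $((\operatorname{Ad}\upsilon\otimes\iota)\psi,U^0,Y^0)$. Here $\psi:D_0\to\mathcal M(\mathcal K\otimes D)$ satisfies $[\psi(D_0)(\mathcal K\otimes1)]=\mathcal K\otimes D$.

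The triple relations say that $\psi(D_0)$ commutes with $L^\infty(\mathbb G)'\otimes1$ and that
$$(\iota\otimes\psi)\gamma_0(d)=(\Delta\otimes\iota)\psi(d)=\mathsf V_{12}\psi(d)_{13}\mathsf V_{12}^*.$$
The slices of $\gamma_0(D_0)$ by functionals $\omega\in B(L)_*$ span a dense subspace of $D_0$, and $\mathsf V\in\mathcal M(\mathcal K\otimes S)$. Therefore
$$\begin{aligned}[\psi(D_0)(S\otimes1)]&=\big[(\omega\otimes\iota\otimes\iota)\big(\mathsf V_{12}\psi(D_0)_{13}\mathsf V_{12}^*(\mathcal K\otimes S\otimes1)\big):\omega\in B(L)_*\big]\\&=\big[(\omega\otimes\iota\otimes\iota)\big(\mathsf V_{12}(\mathcal K\otimes S\otimes D)\big):\omega\in B(L)_*\big]=S\otimes D.\end{aligned}$$

The triple $((\operatorname{Ad}\upsilon\otimes\iota)\gamma_0,U^0,Y^0)$ gives a surjection $\iota\otimes q:\mathcal K\otimes D\to\mathcal K\otimes D_0$ with $(\iota\otimes q)\psi=\gamma_0$. Put $\gamma=\psi q$. Then
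$$(\iota\otimes\gamma)\gamma=(\iota\otimes\psi)\gamma_0q=(\Delta\otimes\iota)\gamma.$$
So $D$ is a $\mathbb G$-algebra, and $q$ is equivariant.

A covariant representation of $D$ vanishes on $\ker\gamma\supseteq\ker q$. Hence $D$ and $D_0$ have the same covariant pairs and the same triples. A triple $(\Sigma,U^0,Y^0)$ thus comes from a representation $\iota\otimes\mu$ of $\mathcal K\otimes D$, and $\Sigma=(\operatorname{Ad}\upsilon\otimes\mu)\psi q=\Sigma_\mu$. ∎

### Induction

Fix any $\hat{\mathbb G}$-algebra $(A,\delta)$, and put $B=\hat{\mathbb G}\ltimes A$. Let $\epsilon$ be a continuous coaction of $(\hat S,\hat\Delta^{\rm op})$ on $C$. A *chain* for $C$ is a family $(\Pi,Y,\tau)$ such that $(\Pi,Y)$ is covariant for $A$, relation (8) holds, and $\Pi(A)$ commutes with $\tau(C)$.

Let $S_Y$ be the closed span of the first-leg slices of $Y$. Any two of $\Pi(A)$, $S_Y$ and $\tau(C)$ commute up to closed linear span, so $[\Pi(A)S_Y\tau(C)]$ is a C\*-algebra. Let $\mathcal T(C)$ be this algebra for the universal chain.

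**Lemma 6.** *Let $p\in\mathcal M(C)$ be a full projection with $\epsilon(p)=1\otimes p$. Then $\mathcal T(pCp)$ is the full corner $p\mathcal T(C)p$.*

*Proof.* The projection $p$ commutes with $\Pi$ and $Y$, and it is full in $\mathcal T(C)$ because $C=[CpC]$. Compressing the universal chain gives a surjection $\mathcal T(pCp)\to p\mathcal T(C)p$. For injectivity it suffices to show that each chain $(\Pi,Y,\tau)$ for $pCp$, on a space $\mathcal H$, is the compression of a chain for $C$.

Put $\tilde{\mathcal H}=Cp\otimes_\tau\mathcal H$. Let $C$ act by left multiplication, which we suppress in the notation, and identify $\mathcal H$ with $p\tilde{\mathcal H}$. Put $\tilde\Pi=1\otimes\Pi$. On the Hilbert $\hat S$-module $\hat S\otimes\tilde{\mathcal H}$, define
$$\tilde Y(1\otimes c)\zeta=\epsilon(c)Y\zeta\qquad(c\in Cp,\ \zeta\in\hat S\otimes\mathcal H).$$
This preserves inner products by (8), and it has dense range by continuity of $\epsilon$. So $\tilde Y$ is a unitary. It extends $Y$ and satisfies (8) for all $c\in C$.

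Both $(\hat\Delta\otimes\iota)\tilde Y$ and $\tilde Y_{13}\tilde Y_{23}$ intertwine $1\otimes1\otimes c$ with $(\hat\Delta\otimes\iota)\epsilon(c)$. For the second operator this follows from $(\iota\otimes\epsilon)\epsilon=(\hat\Delta^{\rm op}\otimes\iota)\epsilon$. They agree on $\hat S\otimes\hat S\otimes\mathcal H$, and $[C\mathcal H]=\tilde{\mathcal H}$, so they are equal.

Likewise, $\tilde Y(\iota\otimes\tilde\Pi)\delta(a)$ and $(1\otimes\tilde\Pi(a))\tilde Y$ both intertwine $1\otimes c$ with $\epsilon(c)$, and they agree on $\hat S\otimes\mathcal H$. So they are equal, and we have the required chain. ∎

Apply this to the linking algebra $C$ of $\mathbb G\ltimes D\sim C^*(\mathbb H)$. Its coaction is continuous. Indeed, for either corner projection $p$, continuity on $pCp$ and fullness give
$$\hat S\otimes Cp=[\epsilon(Cp)\epsilon(pC)(\hat S\otimes Cp)]\subseteq[\epsilon(Cp)(\hat S\otimes pCp)]=[\epsilon(Cp)(\hat S\otimes1)],$$
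and the middle inclusion is clearly an equality. We obtain
$$\mathcal T(\mathbb G\ltimes D)\sim\mathcal T(C^*(\mathbb H)).\tag{10}$$

A chain for $C^*(\mathbb H)$ consists of a representation $(\Pi,Y)$ of $B$ and a corepresentation $V$ commuting with $1\otimes\Pi(A)$, such that $V_{13}Y_{23}V_{13}^*=Z_{12}^*Y_{23}$. This is covariance for the restriction of the dual action to $\mathbb H$. So $\mathcal T(C^*(\mathbb H))$ is the full crossed product $B\rtimes\mathbb H$.

A chain for $\mathbb G\ltimes D$ is a quadruple $(\Pi,Y,U,\Sigma)$ such that $(\Pi,Y,U)$ is a triple for $A$, $(\Sigma,U,Y)$ is a triple for $D$, and $\Pi$ commutes with $\Sigma$.

Given a representation $\sigma$ of $B\rtimes\mathbb H$, transport it through (10) and forget $\Sigma$. This defines a representation $\operatorname{Ind}\sigma$ of the double crossed product $B\rtimes\mathbb G$. By the construction in Lemma 6, its component $U$ is induced from $V$ by Vaes's bimodule.

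### The theorem

Let $\Phi:B\rtimes\mathbb G\to\mathcal K\otimes A$ be the canonical surjection, given by the triple $(\delta,Y^0,U^0)$. Define $I_\delta\subseteq B\rtimes\mathbb H$ as in §1.

Call a pair of representations $(\pi,\mu)$ of $A$ and $D$ a *system of imprimitivity* if $\Pi_\pi=(\iota\otimes\pi)\delta$ commutes with $\Sigma_\mu$. For groups, $D=C_0(G/H)$, and by Lemma 1 this agrees with the earlier definition.

**Theorem D.** *Let $\mathbb G$ be strongly regular, $\mathbb H$ a closed quantum subgroup, and $(A,\delta)$ any $\hat{\mathbb G}$-algebra. Then systems of imprimitivity have a universal C\*-algebra $A\rtimes_\delta\mathbb G/\mathbb H=[\pi_u(A)\mu_u(D)]$, and*
$$A\rtimes_\delta\mathbb G/\mathbb H\ \sim\ (B\rtimes\mathbb H)/I_\delta.$$
*A representation $\sigma$ vanishes on $I_\delta$ if and only if $\operatorname{Ind}\sigma$ vanishes on $\ker\Phi$. In particular $I_\delta=0$ when $\delta$ is maximal.*

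*Proof.* Let $\mathcal J$ be the ideal of $E=\mathcal T(\mathbb G\ltimes D)$ generated by the image of $\ker\Phi$ in $\mathcal M(E)$. A system $(\pi,\mu)$ gives the quadruple $(\Pi_\pi,Y^0,U^0,\Sigma_\mu)$, hence a representation $R_{\pi,\mu}$ of $E$ vanishing on $\mathcal J$. By (Q1) and continuity of the two coactions, its range is
$$[\Pi_\pi(A)(\mathcal K\otimes1)\Sigma_\mu(D)]=\mathcal K\otimes[\pi(A)\mu(D)].$$
So $[\pi(A)\mu(D)]$ is a C\*-algebra.

As in §4, define $A\rtimes_\delta\mathbb G/\mathbb H$ using the direct sum of all cyclic systems. The commutation relation holds in $\mathcal M(\mathcal K\otimes(A\rtimes_\delta\mathbb G/\mathbb H))$, so every representation of this algebra gives a system. We also obtain a surjection
$$R_u:E\to\mathcal K\otimes(A\rtimes_\delta\mathbb G/\mathbb H)$$
through which every $R_{\pi,\mu}$ factors.

Conversely, take a quadruple vanishing on $\mathcal J$. Its first three entries factor through $\Phi$, so up to unitary equivalence they are $(\Pi_\pi,Y^0,U^0)$. By Lemma 5, its last entry is $\Sigma_\mu$ for some $\mu$, and this commutes with $\Pi_\pi$. So the quadruple is $R_{\pi,\mu}$, and $\ker R_u=\mathcal J$.

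By the definition of $\operatorname{Ind}$, a representation $\sigma$ kills the ideal corresponding to $\mathcal J$ under (10) exactly when $\operatorname{Ind}\sigma$ kills $\ker\Phi$. That ideal is therefore $I_\delta$. Passing to quotients in (10) finishes the proof. ∎
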